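\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blowup profiles in a nonlocal model of chemotaxis]{Blowup profiles in the Keller--Segel model\\ with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the singularity at the blowup time for radially nonincreasing solutions of the parabolic-elliptic Keller--Segel system with diffusion $(-\Delta)^{\al/2}$, for all $d\ge2$ and $0<\al<2$. If $\al>\al_*=2d/(d+2)$, or if $d=2$ and $\al=1$, the final profile is always comparable to $|x|^{-\al}$. In the remaining cases there is exactly one other possibility, namely $C|x|^{-\al_*}$, with an extra factor $|\log|x||$ when $\al=\al_*$. Both possibilities occur, and the second one is stable. The main tool is a comparison principle for slopes of radial solutions.
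\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Formulation of the problem}
This paper is about singularities of solutions to the Cauchy problem
\begin{align}
u_t+(-\Delta)^{\al/2}u+\nabla\cdot(u\nabla v)&=0,\qquad x\in\R^d,\ t>0,\label{equ}\\
\Delta v+u&=0,\qquad x\in\R^d,\ t>0,\label{eqv}\\
u(x,0)&=u_0(x),\label{ini}
\end{align}
where $d\ge2$, $\al\in(0,2)$ and $v$ is the Newtonian potential of $u$. The system describes cells which move by L\'evy flights and are attracted by a chemical that they produce, see \cite{Es}. It conserves the mass $M=\int u\dd x$ and is invariant under the scaling
\begin{equation}\label{scal}
u(x,t)\mapsto\mu^\al u(\mu x,\mu^\al t),\qquad\mu>0.
\end{equation}
Suppose that a radially nonincreasing solution blows up at a time $T<\infty$. We ask how singular the \emph{final profile} $U(x)=\lim_{t\nearrow T}u(x,t)$ is, and whether some mass collapses to a point.

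\subsection*{Final profiles in the classical case}
For $\al=2$ the answer is known. In the plane, a Dirac mass of size at least $8\pi$ forms at the origin \cite{SS}. For $d\ge3$, Souplet and Winkler \cite{SW} proved that $U(x)\le C|x|^{-2}$, and obtained the matching lower bound under an extra hypothesis on $u_0$. Their result was refined by Bai and Zhou \cite{BaZ} and by Chabi and Souplet \cite{CS}. Recently, Xiong, Zhou and Mu \cite{XZM} showed that $|x|^2U(x)$ has a positive finite limit at the origin for all bounded, nonconstant, radially nonincreasing data that blow up. Thus the order of the singularity is the one predicted by \eqref{scal}. These works rely on the auxiliary function method of Friedman and McLeod \cite{FM} and on counting zeros, and both tools use the locality of the Laplacian.

\subsection*{The case $\al\in(0,2)$}
Sufficient conditions for blowup can be found in \cite{BK,LRZ,BKZ,BZ,LS}. Biler, Karch and Zienkiewicz \cite{BKZ} also constructed a singular steady state proportional to $|x|^{-\al}$ and global radial solutions below it. These blowup criteria do not describe the singularity. To our knowledge, no final profile has been determined for $d\ge2$ and $\al<2$.

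\subsection*{Collapse without diffusion}
If the diffusion term is dropped, radial solutions can be computed by characteristics. A generic one collapses on the length scale $(T-t)^{1/\al_*}$ and leaves the singularity $|x|^{-\al_*}$, where
\[
\al_*=\frac{2d}{d+2},
\]
see \cite{SC}. Since diffusion acts on the scale $(T-t)^{1/\al}$, it can be negligible when $\al<\al_*$. The one-dimensional counterpart of this regime is the fractal Burgers equation of order less than $2/3$. For that equation, solutions close to inviscid self-similar ones were constructed in \cite{CMP,OP}.

\subsection*{Short description of the results}
We treat all smooth, integrable, radially nonincreasing data, with no closeness to a special solution. Theorem \ref{th1} gives $U\asymp|x|^{-\al}$ for $\al>\al_*$, and also for $d=2$, $\al=\al_*=1$. Theorem \ref{th2} shows that in the other cases $U$ has one of two forms, and Theorem \ref{th3} that both are realized.

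The results are stated in Section \ref{s2}. Section \ref{s3} contains the equations for radial averages. In Section \ref{s4} we prove a nonlocal counterpart of the Friedman--McLeod inequality used in \cite{SW}. As in \cite{BKZ}, the solution is replaced at a first contact point by an extremal profile, using the monotonicity of spherical means of the kernel. Here, however, the solution crosses that profile, and it is the slopes that are compared. A universal lower bound and Theorem \ref{th1} are proved in Section \ref{s5}. Solutions which are nearly flat at the origin are studied in Section \ref{s6}, and Theorems \ref{th2} and \ref{th3} are proved in Section \ref{s7}.

\subsection*{Notation}
Radial functions are identified with even functions of $r=|x|$. We put
\[
n=d+2,\qquad D=-\frac1r\,\partial_r ,
\]
and write $A_N$ for $(-\Delta)^{\al/2}$ acting on radial functions in $\R^N$:
\begin{equation}\label{frac}
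A_Nf(x)=\frac{\mathsf c_N}{|\mathbb S^{N-1}|}\,{\rm P.V.}\!\int_{\R^N}\frac{f(x)-f(x')}{|x-x'|^{N+\al}}\dd x',\qquad
\mathsf c_N=\frac{2^{1+\al}\,\Gamma(\frac{N+\al}2)}{\Gamma(\frac N2)\,|\Gamma(-\frac\al2)|}.
\end{equation}
In particular, $A_Nf(0)=\mathsf c_N\int_0^\infty(f(0)-f(r))r^{-1-\al}\dd r$. The kernel of ${\rm e}^{-tA_n}$ on $\R^n$ is $P_t$. It is positive and radially decreasing. The letters $c,C$ stand for positive constants. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$.

\section{Statement of results}\label{s2}

We call $u_0\not\equiv0$ \emph{admissible} if it is nonnegative, radial, nonincreasing in $|x|$, and belongs to $L^1(\R^d)$ and to every $H^k(\R^d)$. Such a datum generates a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, the profile $U$ exists almost everywhere and is radially nonincreasing, see Section \ref{s3}.

\begin{theorem}[Profile determined by scaling]\label{th1}
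Let $\al\in(\al_*,2)$, or let $d=2$ and $\al=1$. If $u_0$ is admissible and $T<\infty$, then
\[
u(x,t)\le C|x|^{-\al}\qquad\text{for all }x\ne0,\ 0\le t<T.
\]
Moreover, $u(t)\to U$ in $L^1(\R^d)$ as $t\nearrow T$, and $U(x)\asymp|x|^{-\al}$ near the origin.
\end{theorem}

For smaller $\al$ we need the self-similar profiles $\W$ and $\mathcal U$ of the collapse without diffusion. They are given parametrically by
\begin{equation}\label{prof}
\rho^2=\xi(1+\xi)^{2/d},\qquad\W(\rho)=\frac1{1+\xi},\qquad\mathcal U(\rho)=\frac1{1+(1+\frac2d)\xi},\qquad\xi\ge0.
\end{equation}
Thus $1/\W=1+\rho^2\W^{2/d}$, $\mathcal U=\W+\rho\W'/d$, $D\W(0)=2$, and $\W\sim\rho^{-\al_*}$ at infinity. For $\al=\al_*$ and $a=\al/2$ we set
\begin{equation}\label{kappa}
\kappa=\frac{\mathsf c_{n}(1+a)}{2a^2(1-a)(2-a)}\left(\frac{\Gamma(3-a)\Gamma(1/a)}{\Gamma(1+1/a-a)}-1\right).
\end{equation}
By Lemma \ref{sign} below, $\kappa>0$ for $d\ge3$.

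\begin{theorem}[Dichotomy]\label{th2}
Let $\al\in(0,\al_*)$, or let $d\ge3$ and $\al=\al_*$. If $u_0$ is admissible and $T<\infty$, then $u(t)\to U$ in $L^1(\R^d)$, and exactly one of the following alternatives holds.
\begin{itemize}
\item[(I)] $U(x)\asymp|x|^{-\al}$ near the origin.
\item[(II)] As $x\to0$,
\[
U(x)\sim C|x|^{-\al_*}\ \text{ with some $C>0$, if }\al<\al_*,\qquad
U(x)\sim\frac{\al^3\kappa}4\,\frac{|\log|x||}{|x|^\al}\ \text{ if }\al=\al_*.
\]
Moreover, $(T-t)u(L(t)x,t)\to\mathcal U(|x|)$ uniformly on $\R^d$ as $t\nearrow T$. Here $L(t)^{\al_*}\sim C'(T-t)$ with some $C'>0$ if $\al<\al_*$, and $L(t)^\al\sim\frac{\al\kappa}2(T-t)|\log(T-t)|$ if $\al=\al_*$.
\end{itemize}
\end{theorem}

\begin{theorem}[Both profiles occur]\label{th3}
Let $\al$ and $d$ be as in Theorem \ref{th2}, and let $\varphi$ be admissible. The solution with $u_0=k\varphi$ is global for small $k>0$, blows up as in {\rm(II)} for all large $k$, and blows up as in {\rm(I)} for at least one $k$. Alternative {\rm(II)} is stable: if admissible data converge in $L^1$ and in every $H^m$ to a datum leading to {\rm(II)}, then all but finitely many of them lead to {\rm(II)}.
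\end{theorem}

\begin{remark}
In particular, these solutions never form a Dirac mass at the blowup time. For $d=2$ this is in contrast with the case $\al=2$.
\end{remark}

\begin{remark}
The case $d=2$, $\al=1$ is exceptional. Here $\kappa=0$, and system \eqref{equ}--\eqref{eqv} has the explicit solutions of infinite mass
\[
u(x,t)=c\,\big((c-1)^2(T-t)^2+|x|^2\big)^{-1/2},\qquad c>1,
\]
with the final profiles $c/|x|$. They are extremal in the comparison principle of Section \ref{s4}.
\end{remark}

\begin{remark}
In Theorem \ref{th1} and in alternative (I) we obtain the exact order of $U$. We do not prove that $|x|^\al U(x)$ has a limit in these cases, and we do not determine the growth rate of $\|u(t)\|_\infty$ there.
\end{remark}

\section{Equations for radial averages}\label{s3}

Following \cite{BCKSV,SW}, we work with the average
\[
w(r,t)=r^{-d}\int_0^ru(s,t)s^{d-1}\dd s=\int_0^1u(sr,t)s^{d-1}\dd s,
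\]
so that $\nabla v=-xw$ and $u=dw+rw_r$. We put
\[
z=Dw,\qquad y=D^2w,\qquad\la(t)=w(0,t)=u(0,t)/d.
\]
The local theory is standard (cf.\ \cite{LRZ} and \cite[Sec.~6]{BKZ}), so we only recall the estimates behind it.

\begin{proposition}\label{loc}
For admissible $u_0$, problem \eqref{equ}--\eqref{ini} has a unique maximal solution which is radial, nonnegative, has constant mass, and belongs to $C^1([0,T);H^k)$ for every $k$. If $T<\infty$, then $u$ is unbounded. If admissible data converge to $u_0$ in $L^1$ and in every $H^k$, then for each $T'<T$ the corresponding solutions eventually exist on $[0,T']$ and converge to $u$ in $C([0,T'];H^k)$.
\end{proposition}

\begin{proof}
The formula $\nabla v=-xw$ gives $\|\nabla^2v\|_\infty\le C\|u\|_\infty$, and $\|\nabla^2v\|_{H^k}\le C\|u\|_{H^k}$. The usual product and commutator estimates then yield $\frac{\rm d}{{\rm d}t}\|u\|_{H^k}\le C_k\|u\|_\infty\|u\|_{H^k}$, uniformly under parabolic regularization. This gives existence and the continuation criterion. For two solutions, the Hardy--Littlewood--Sobolev inequality gives
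\[
\tfrac{\rm d}{{\rm d}t}\|u-\tilde u\|_{3/2}\le C\big(\|u\|_\infty+\|\tilde u\|_\infty+\|\nabla\tilde u\|_d\big)\|u-\tilde u\|_{3/2}.
\]
Uniqueness follows, and so does continuous dependence, by interpolation. Positivity comes from the maximum principle, and conservation of mass from testing with cutoff functions.
\end{proof}

Since the drift points towards the origin, testing with a radial cutoff also gives
\begin{equation}\label{tight}
\int_{\{|x|>2R\}}u(x,t)\dd x\le\int_{\{|x|>R\}}u_0\dd x+CMtR^{-\al}.
\end{equation}

For smooth even functions with bounded derivatives we have $DA_N=A_{N+2}D$, and the averaging $u\mapsto w$ turns $A_du$ into $A_nw$. These are forms of Bochner's relation, cf.\ \cite{DKK}. Indeed, both identities are elementary for the Laplacians. They pass to the heat semigroups by uniqueness of bounded solutions, and then to $A_N$ by subordination. Averaging \eqref{equ} we obtain
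\begin{equation}\label{eqw}
w_t+A_nw=uw=dw^2+rww_r.
\end{equation}
Let $\T=\partial_t-rw\partial_r$. Using $D(rf_r)=2Df+r(Df)_r$ and $u=dw-r^2z$, we find
\begin{align}
\T u+A_du&=u^2,&\T w+A_nw&=dw^2,\label{T1}\\
\T Du+A_nDu&=(2u+2w-r^2z)Du,&\T z+A_{n+2}z&=\big((d+2)w+u\big)z,\label{T2}
\end{align}
\begin{equation}\label{T3}
\T y+A_{n+4}y=\big((2d+4)w-3r^2z\big)y+(2d+4)z^2.
\end{equation}
On compact time intervals, the coefficients are bounded and $Du$, $w$, $z$, $y$ tend to zero uniformly as $r\to\infty$. Hence $Du\ge0$ by the maximum principle. In fact $Du>0$ for $t>0$, since at a zero of $Du$ we would have $\T Du=0$ and $A_nDu<0$. Thus $u(t)$ stays admissible, and for $t>0$
\[
z=\int_0^1Du(sr,t)s^{d+1}\dd s>0,\qquad0<u\le dw\le d\la,\qquad w\le CMr^{-d}.
\]

\begin{lemma}\label{two}
For $0\le t<t'<T$, $r\ge0$ and $\rho>0$,
\begin{equation}\label{twosided}
\frac1{w(r,t')}\ge\frac1{w(r,t)}-d(t'-t),\qquad w(r,t')\ge w(r+\rho,t)\int_{\{|x|<\rho\}}P_{t'-t}\dd x.
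\end{equation}
\end{lemma}

\begin{proof}
For a ball $B$ centered at the origin,
\[
\int_BA_du\dd x=c\int_B\int_{\R^d\setminus B}\frac{u(x)-u(x')}{|x-x'|^{d+\al}}\dd x'\dd x\ge0.
\]
Hence $A_nw\ge0$ and $w_t\le dw^2$, which is the first inequality. The second follows from $w(t')\ge P_{t'-t}*w(t)$ and the monotonicity of $w$.
\end{proof}

Let $T<\infty$. By Lemma \ref{two}, the limit $w(r,T)\in(0,\infty)$ exists for each $r>0$, and \eqref{twosided} extends to $t'=T$. The function $r^dw$ is concave in the variable $r^d$, with derivative $u/d$. Therefore $u(r,t)$ converges, for all but countably many $r$, to a nonincreasing function $U(r)$, and
\begin{equation}\label{mass}
r^dw(r,T)=m_0+\int_0^rU(s)s^{d-1}\dd s\qquad\text{with some }m_0\ge0.
\end{equation}
If $m_0=0$, then $\int U\dd x=M$ by \eqref{tight}, and so $u(t)\to U$ in $L^1$.

\section{Comparison principle for slopes}\label{s4}

\begin{theorem}[Comparison of slopes]\label{comp}
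Let $p\in[\al_*,2)$, $\theta=2/p$ and $\beta=\theta-2/d\in(0,1]$. There is $C_0=C_0(d,\al,p)\ge0$, with $C_0=0$ for $d=2$ and $\al=p=1$, which has the following property. Let $0<t_1<T$, and let a positive function $\e\in C^1([t_1,T))$ satisfy
\begin{equation}\label{eps}
\frac{\e'(t)}{\e(t)}<d(1-\beta)\omega-C_0\big(\e(t)\omega^\theta\big)^{\al/2}\qquad\text{for all }0<\omega\le\la(t).
\end{equation}
If $\e(t_1)$ is small enough, depending on $u(t_1)$, then
\begin{equation}\label{slope}
z>\e uw^\theta\quad\text{and}\quad\tfrac{\beta d}2\,\e r^2w^\theta<1\qquad\text{for all }r\ge0,\ t_1\le t<T.
\end{equation}
\end{theorem}

We begin with the property of the fractional Laplacian on which the proof rests.

\begin{lemma}\label{cross}
Let $f$ be smooth and even, with bounded derivatives, and let $F=A_nf$.
\begin{itemize}
\item[(i)] Suppose that $r_0>0$, $(r-r_0)f(r)\le0$ for $r\ge0$, and $f=O(|r-r_0|^3)$. Then $r_0F'(r_0)+kF(r_0)\ge0$ for each $k\in[0,n+\al]$.
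\item[(ii)] If $f\le0$ and $f=O(r^4)$, then $F(0)\ge0\ge DF(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a unit vector ${\rm e}_1$ and put
\[
K(r,\rho)=\int_{\mathbb S^{n-1}}|r{\rm e}_1-\rho\sigma|^{-n-\al}\dd\sigma=\max\{r,\rho\}^{-n-\al}\,\phi\Big(\frac{\min\{r,\rho\}}{\max\{r,\rho\}}\Big).
\]
The function $\phi$ is nondecreasing on $[0,1)$, cf.\ \cite[Sec.~4]{BKZ}, since it is a spherical mean of the subharmonic function $|{\rm e}_1-x|^{-n-\al}$. Consequently, $(r\partial_r+k)K\ge0$ for $\rho>r$. For $\rho<r$ and $\tau=\rho/r$,
\[
(r\partial_r+k)K=r^{-n-\al}\big((k-n-\al)\phi(\tau)-\tau\phi'(\tau)\big)\le0.
\]
Now write $\nabla F=A_n\nabla f$ at the point $r_0{\rm e}_1$ and integrate by parts in \eqref{frac}. Since $f$ vanishes to third order and $\al<2$, the integrals converge absolutely and there are no boundary terms. We get
\[
r_0F'(r_0)+kF(r_0)=-c\int_0^\infty f(\rho)\,\big[(r\partial_r+k)K\big](r_0,\rho)\,\rho^{n-1}\dd\rho\ge0.
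\]

(ii) We have $F(0)=-\mathsf c_n\int_0^\infty f\rho^{-1-\al}\dd\rho$ and, after an integration by parts,
\[
DF(0)=A_{n+2}Df(0)=(2+\al)\mathsf c_{n+2}\int_0^\infty f\rho^{-3-\al}\dd\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Put
\[
J=z-\e uw^\theta,\qquad\tilde\e=\tfrac{\beta d}2\e,\qquad\Phi(r,\omega)=\omega^{-\beta}-\tilde\e r^2\omega^{2/d}.
\]
A direct computation gives
\begin{equation}\label{Phi}
\partial_r\big[\Phi(r,w(r,t))\big]=\beta rw^{-\beta-1}J.
\end{equation}
So $J\ge0$ implies $\Phi(r,w)\ge\la^{-\beta}>0$, which is the second inequality in \eqref{slope}. It remains to show that $J>0$.

By \eqref{tight} and the monotonicity of $u$, we have $r^du\to0$ as $r\to\infty$, hence $r^2z/w=d-u/w\to d$. Also $r^2w^\theta\to0$, because $\theta d>2$. Therefore $z/(uw^\theta)\to\infty$, uniformly on compact time intervals. It follows that $J(\cdot,t_1)>0$ if $\e(t_1)$ is small. If the claim fails, there is a first time $t_0>t_1$ and a point $r_0\ge0$ with $J(r_0,t_0)=0$. At this point $J_r=0$ and $\T J\le0$. From now on $t=t_0$.

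\smallskip
\noindent{\bf Step 1.} \emph{The equation at the contact point.}
We use \eqref{T1}--\eqref{T2}, together with $A_{n+2}z=DA_nw$ and $A_du=(d-r^2D)A_nw$. Since $z=\e uw^\theta$ at $r_0$ and $d+2-\theta d=d(1-\beta)$, we obtain there
\begin{equation}\label{TJ}
\T J=z\Big(d(1-\beta)w-\frac{\e'}\e\Big)-\Lambda(A_nw).
\end{equation}
Here $\Lambda$ is the linear functional
\[
\Lambda F=(1+\chi)DF(r_0)-\e w^\theta\Big(d+\theta\frac uw\Big)F(r_0),\qquad\chi=\e r_0^2w^\theta,
\]
with $u$ and $w$ evaluated at $r_0$. Let $\sigma=r_0^2z/w=d-u/w$. The equality $J=0$ reads $\sigma=\chi(d-\sigma)$, and $\Phi>0$ reads $\chi<2/(\beta d)$. Hence
\begin{equation}\label{sig}
0\le\sigma=\frac{d\chi}{1+\chi}<p,\qquad(d-p)w<u\le dw.
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{Replacing $w$ by an extremal profile.}
Let $\Phi_0=\Phi(r_0,w(r_0))>0$. Since $\partial_\omega\Phi<0$, the equation $\Phi(r,V(r))=\Phi_0$ defines a smooth, even, positive function $V$. Put $f=w-V$. By \eqref{Phi}, we have $(r-r_0)f\le0$ for $r\ge0$. As $J$ has a double zero at $r_0$, we also have $f=O(|r-r_0|^3)$, and $f=O(r^4)$ if $r_0=0$. We claim that
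\begin{equation}\label{Lf}
\Lambda(A_nf)\le0.
\end{equation}
For $r_0=0$ this follows from Lemma \ref{cross}(ii). For $r_0>0$ we write
\[
-\Lambda F=\frac{1+\chi}{r_0^2}\big(r_0F'(r_0)+kF(r_0)\big),\qquad k=\frac\sigma d\Big(d+\theta\frac uw\Big).
\]
By \eqref{sig}, $0\le k\le\sigma(1+\theta)<p+2<n+\al$, so Lemma \ref{cross}(i) applies.

\smallskip
\noindent{\bf Step 3.} \emph{Estimate for the profile.}
We show that
\begin{equation}\label{LV}
|\Lambda(A_nV)|\le C_0\,z\,(\e w^\theta)^{\al/2}\qquad\text{at }r_0.
\end{equation}
We have $V(r)=\la_0W(r/L)$, where $\la_0=\Phi_0^{-1/\beta}$, $L^{-2}=\tilde\e\la_0^\theta$, and $W$ solves $W^\beta+\rho^2W^\theta=1$. Thus $W\asymp(1+\rho)^{-p}$. Moreover,
\[
-\frac{\rho W'}W=\frac{2(1-W^\beta)}{\beta W^\beta+\theta(1-W^\beta)}
\]
is a smooth function of $W^\beta\in[0,1]$, so that $|W^{(j)}|\le C_j(1+\rho)^{-p-j}$ for all $j$. Splitting \eqref{frac} at $|x-x'|=(1+|x|)/2$ and using $p<n$, we get
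\[
|A_nW|\le C(1+\rho)^{-p-\al},\qquad|A_{n+2}DW|\le C(1+\rho)^{-p-2-\al}.
\]
With $\ell=L+r_0$, it follows that at $r_0$
\[
\e w^\theta\asymp\ell^{-2},\qquad z=\e uw^\theta\asymp w\ell^{-2},\qquad|A_nV|\le Cw\ell^{-\al},\qquad|DA_nV|\le Cw\ell^{-2-\al}.
\]
The constants depend only on $d$, $\al$ and $p$, and \eqref{LV} follows.

Now let $d=2$ and $\al=p=1$. Then $V=c/(a+S)$, where $c=\e^{-1/2}$, $a=c\Phi_0/2$ and $S=(a^2+r^2)^{1/2}$. This is the average of $2V+rV'=c/S$. The latter function is harmonic in $(x,a)\in\R^2\times(0,\infty)$, so $A_2$ acts on it as $-\partial_a$. Hence $F=A_4V=-\partial_aV=c/(S(a+S))$. At $r_0$ we have $u/w=(a+S)/S$ and $1+\chi=2S/(a+S)$, which gives
\[
(1+\chi)\frac{DF}F=\frac{2(a+2S)}{S(a+S)^2}=\e w^2\Big(2+2\frac uw\Big).
\]
Thus $\Lambda(A_4V)=0$, and we may take $C_0=0$.

\smallskip
Inserting \eqref{Lf} and \eqref{LV} into \eqref{TJ} and using \eqref{eps}, we obtain $\T J>0$ at $(r_0,t_0)$. This contradiction completes the proof.
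\end{proof}

\begin{corollary}\label{cor}
{\rm(i)} Under the assumptions of Theorem \ref{th1}, $w(r,t)\le Cr^{-\al}$ for $r>0$ and $t<T$.

{\rm(ii)} For each $t_1\in(0,T)$ there is $c>0$ such that
\[
\frac{z(0,t)}{\la(t)^{2+2/d}}\ge c\Big(1+\int_0^t\la(s)^{\al/\al_*}\dd s\Big)^{-2/\al}\qquad\text{for }t_1\le t<T.
\]
\end{corollary}

\begin{proof}
(i) Take $p=\al$. If $\al>\al_*$, then $\beta<1$ and $\theta\al/2=1$, so a small constant $\e$ satisfies \eqref{eps}. If $d=2$ and $\al=1$, take $\e=\e_0{\rm e}^{-t}$. On $[0,t_1]$ the bound follows from $w\le C\min\{1,r^{-d}\}$.

(ii) Take $p=\al_*$ and $\e^{-\al/2}=C+(C_0+1)\int_0^t\la^{\al/\al_*}\dd s$ with $C$ large, and put $r=0$ in \eqref{slope}.
\end{proof}

\section{Lower bound and the final profile for $\al>\al_*$}\label{s5}

For $0<\gamma<n-\al$ we shall use the relations
\begin{equation}\label{pow}
A_nr^{-\gamma}=c_\gamma r^{-\gamma-\al}\ \text{ with }c_\gamma>0,\qquad A_n(1+r^2)^{-\gamma/2}\asymp(1+r^2)^{-(\gamma+\al)/2}.
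\end{equation}
The first is classical, and so is the identity $A_n(B+r^2)^{-(n-\al)/2}=cB^{\al/2}(B+r^2)^{-(n+\al)/2}$, see e.g.\ \cite{DKK}. To get the second, apply this identity under the integral in
\[
(1+r^2)^{-\gamma/2}=C\int_0^\infty s^{(n-\al-\gamma)/2-1}(1+s+r^2)^{-(n-\al)/2}\dd s,
\]
and use $s\le1+s\le1+s+r^2$. Both $\gamma=\al$ and $\gamma=d$ are allowed in \eqref{pow}.

The next lemma says that jumps disperse a small mass, however concentrated it is.

\begin{lemma}\label{evap}
There are $\eta_0,c_1,C_1>0$, depending only on $d$ and $\al$, with the following property. Let $0<\eta\le\eta_0$, $0<b_0\le3/(2d)$ and $b(t)=b_0/(1-db_0t)$. If $w(r,0)\le b_0+c_1\eta r^{-d}$ for all $r>0$, then
\[
\la(t)\le b(t)+C_1\eta\qquad\text{for }t\in[\tfrac14,\tfrac12],\ t<T.
\]
\end{lemma}

\begin{proof}
Let $\mu,\nu\in(0,1)$ be small, $a(t)=(\nu|t-\frac18|)^{1/\al}$ and $\psi(\rho)=\rho^{-d}-(1+\rho^2)^{-d/2}$. Define
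\[
\Psi(r,t)=\begin{cases}r^{-\al}+\mu a^{-\al}\psi(r/a)&\text{for }0\le t<\frac18,\\(a^2+r^2)^{-\al/2}&\text{for }\frac18\le t\le\frac12.\end{cases}
\]
This function is positive and decreasing in $r$. We claim that, for some $c_2>0$,
\begin{equation}\label{Psi}
\Psi_t+A_n\Psi\ge c_2\Psi\,(d\Psi+r\Psi_r)_+.
\end{equation}

For $t<\frac18$, put $\rho=r/a$ and $Q=a^{-2\al}(\rho^{-2\al}+\mu\rho^{-d-\al})$. Since $d\psi+\rho\psi'\le0$, we have $\Psi(d\Psi+r\Psi_r)_+\le dQ$. By \eqref{pow} and $(1+\rho)^{-d-\al}\le\rho^{-2\al}$, we have $A_n\Psi\ge cQ$ if $\mu$ is small. Finally,
\[
|\Psi_t|\le C\nu\mu a^{-2\al}\rho^{-d}(1+\rho)^{-2}\le C\nu Q.
\]
So \eqref{Psi} holds if $\nu$ is small. For $t>\frac18$ it follows from $A_n\Psi\ge c\Psi^2$ and $|\Psi_t|\le\nu\Psi^2$. At $t=\frac18$ and $r>0$ we have $\Psi=r^{-\al}$ and $\Psi_t=0$, so it holds there as well.

Choose $c_1$ with $\Psi(r,0)>c_1r^{-d}$, put $\eta_0={\rm e}^{-6}c_2$, and let $\bar w=b+\eta{\rm e}^{12t}\Psi$. Since $b'=db^2$ and $2db\le12$ on $[0,\frac12]$, inequality \eqref{Psi} gives
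\[
\bar w_t+A_n\bar w\ge\bar w(d\bar w+r\bar w_r).
\]
The difference $\bar w-w$ is positive at $t=0$, for large $r$, and near the points where $\Psi=\infty$. At a first zero it would satisfy $(\bar w-w)_t\le0$, $r(\bar w-w)_r=0$ and $A_n(\bar w-w)<0$, which contradicts \eqref{eqw}. Thus $w<\bar w$. It remains to note that $\Psi$ is bounded for $t\ge\frac14$.
\end{proof}

\begin{corollary}\label{low}
If $T<\infty$, then $T\le CM^{\al/(d-\al)}$ and $w(r,T)\ge cr^{-\al}$ for $0<2r\le T^{1/\al}$, with constants depending only on $d$ and $\al$.
\end{corollary}

\begin{proof}
We first show that
\begin{equation}\label{conc}
w\big((T-t)^{1/\al},t\big)\ge\frac c{T-t}\qquad\text{for }0\le t<T.
\end{equation}
By \eqref{scal} and a shift in time, we may assume that $t=0$ and $T=\frac12$. Since $w$ decreases and $r^dw$ increases in $r$, we have
\begin{equation}\label{split}
w(r,0)\le w(R,0)\big(1+R^dr^{-d}\big)\qquad\text{for all }r,R>0.
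\end{equation}
If $w(2^{-1/\al},0)$ were small enough, Lemma \ref{evap} would keep $u$ bounded up to $T$. This proves \eqref{conc}. For $t=0$, it gives the bound for $T$, because $w\le CMr^{-d}$. The bound for $w(r,T)$ follows from \eqref{conc} and \eqref{twosided} with $\rho=r$ and $T-t=(2r)^\al$.
\end{proof}

\begin{lemma}\label{dens}
If $T<\infty$ and $w(r,T)\le Cr^{-\al}$ for small $r$, then $u(t)\to U$ in $L^1$ and $U(r)\asymp r^{-\al}$ for small $r$.
\end{lemma}

\begin{proof}
We have $m_0=0$ in \eqref{mass}, and $\int_0^rUs^{d-1}\dd s\asymp r^{d-\al}$ by Corollary \ref{low}. Since $U$ is nonincreasing, this gives $U\le Cr^{-\al}$. It also gives
\[
(Kr)^dU(r)\ge\int_r^{Kr}Us^{d-1}\dd s\ge(cK^{d-\al}-C)r^{d-\al},
\]
and it suffices to fix a large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Combine Corollary \ref{cor}(i), the inequality $u\le dw$ and Lemma \ref{dens}.
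\end{proof}

\section{Flat solutions for $\al\le\al_*$}\label{s6}

In this section and the next, $\al$ and $d$ are as in Theorem \ref{th2}. Let $Z(t)=\max z(\cdot,t)$ and $Y(t)=\max|y(\cdot,t)|$. We measure flatness by
\[
\Theta=\frac Z{\la^{1+2/\al}}+\Big(\frac Y{\la^{1+4/\al}}\Big)^{1/2},
\]
which is invariant under \eqref{scal}.

\begin{proposition}\label{flat}
There is $\Theta_0=\Theta_0(d,\al)>0$ such that if $\Theta(t_0)<\Theta_0$ for some $t_0\in[0,T)$, then $T<\infty$, $u(t)\to U$ in $L^1$, and alternative {\rm(II)} holds.
\end{proposition}

We shall use the quantities
\[
E=\frac Z{\la^{2+2/d}},\qquad G=\frac Y{\la^{3+4/d}},\qquad\delta=\Big(\frac Z{\la^{1+2/\al}}\Big)^{\al/2}=E^{\al/2}\la^{\al/\al_*-1}.
\]
The functions $Z$ and $Y$ are locally Lipschitz. Evaluating \eqref{T2} and \eqref{T3} at extremal points, we get
\[
Z'\le(2d+2)\la Z,\qquad Y'\le(2d+4)(\la Y+Z^2)
\]
almost everywhere. Next, $\la'=d\la^2-A_nw(0)$, and $0\le\la-w\le\min\{\la,Zr^2\}$ implies
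\begin{equation}\label{Aw}
0\le A_nw(0)\le C\delta\la^2.
\end{equation}
Let $\tau=\int_{t_0}^t\la\dd s$, and let a dot denote ${\rm d}/{\rm d}\tau$. Then
\begin{equation}\label{ode}
d-C\delta\le\frac{\dot\la}\la\le d,\qquad\dot E\le C\delta E,\qquad\dot G\le-(d-C\delta)G+(2d+4)E^2.
\end{equation}

The following lemma identifies the shape of solutions for which $E$ and $G$ have been under control for a long time.

\begin{lemma}\label{rig}
Consider solutions $w_j$, times $t_j$ and points $r_j\ge0$. Put
\[
\la_j=w_j(0,t_j),\qquad L_j^2=\frac{2\la_j}{z_j(r_j,t_j)},\qquad E_j=\frac{z_j(r_j,t_j)}{\la_j^{2+2/d}}.
\]
Assume that $r_j/L_j\to0$ and $\la_jL_j^\al\to\infty$. Assume also that there is $C$ such that, for every $S>0$ and all large $j$, the solution $w_j$ is defined on $[t_j-S/\la_j,t_j]$ and satisfies there $\la\le\la_j$, $E\le CE_j$ and $G\le CE_j^2$. Then the functions $W_j(\rho)=w_j(L_j\rho,t_j)/\la_j$, $DW_j$ and $D^2W_j$ are uniformly bounded, and $W_j\to\W$, $DW_j\to D\W$ locally uniformly.
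\end{lemma}

\begin{proof}
The function $W_j(\rho,s)=w_j(L_j\rho,t_j+s/\la_j)/\la_j$ solves \eqref{eqw} with $A_n$ multiplied by $\la_j^{-1}L_j^{-\al}\to0$. For $-S\le s\le0$ and large $j$,
\[
0<W_j\le1,\qquad0\le DW_j\le CW_j(0,s)^{2+2/d},\qquad|D^2W_j|\le CW_j(0,s)^{3+4/d}.
\]
Hence $A_nW_j$ and $\partial_sW_j$ are locally bounded. Note that $D=-2\,\partial/\partial(\rho^2)$. By the Arzel\`a--Ascoli theorem and interpolation, along a subsequence $W_j\to W$ and $DW_j\to DW$ locally uniformly on $[0,\infty)\times(-\infty,0]$. The limit is a $C^1$ solution of $W_s=dW^2+\rho WW_\rho$. We have $W(0,s)=1/X$ with $X=1-ds$. Also $W(\cdot,0)>0$, because $\rho^dW$ is nondecreasing.

Fix $\rho_0>0$, and put $h=1/W(\rho_0,0)-1$ and $\xi=\rho_0^2W(\rho_0,0)^{2/d}$. Along the backward characteristic $\rho'=-\rho W$ starting from $\rho_0$, we have $1/W=X+h$ and $\rho^2=\xi(X+h)^{2/d}$. Taylor's formula in the variable $\rho^2$ gives
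\[
\frac h{X(X+h)}=W(0,s)-W(\rho,s)=\tfrac12DW(0,s)\,\xi\,(X+h)^{2/d}+O(X^{-3}).
\]
Multiplying by $X^2$ and letting $s\to-\infty$, we see that
\[
\frac h\xi=\lim_{s\to-\infty}\tfrac12DW(0,s)X^{2+2/d}=:q,
\]
which does not depend on $\rho_0$. Thus $1/W=1+q\rho^2W^{2/d}$ at $s=0$, and $DW(0,0)=2q$. Since $DW_j(r_j/L_j,0)=2$, we get $q=1$, that is, $W(\cdot,0)=\W$.
\end{proof}

\begin{lemma}\label{sign}
For $\al=\al_*$, the number $\kappa$ in \eqref{kappa} equals
\[
\tfrac12A_{n+2}D\W(0)-\big(2+\tfrac2d\big)A_n\W(0).
\]
It is positive for $d\ge3$.
\end{lemma}

\begin{proof}
Here $a=d/(d+2)$, so $1+2/d=1/a$ and $\rho^2=(1-\W)\W^{-1/a}$. Integrating by parts and taking $\W$ as the variable, we obtain
\[
A_n\W(0)=\frac{\mathsf c_n}{2a}\int_0^1\rho^{-2a}\dd\W=\frac{\mathsf c_n}{2a}\,{\rm B}(1-a,2)=\frac{\mathsf c_n}{2a(1-a)(2-a)}.
\]
For $0<s<1$, in the same way,
\[
\int_0^\infty D\W\,\rho^{2s-1}\dd\rho=\int_0^1\rho^{2s-2}\dd\W={\rm B}\Big(s,1+\frac{1-s}a\Big).
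\]
The analytic continuation of the left-hand side to $-1<s<0$ is $\int_0^\infty(D\W-2)\rho^{2s-1}\dd\rho$. We take $s=-a$ and use $\mathsf c_{n+2}=(1+a-a^2)\mathsf c_n$ to get
\[
A_{n+2}D\W(0)=-\mathsf c_{n+2}\,{\rm B}\Big(-a,2+\frac1a\Big)=\mathsf c_n\,\frac{(1+1/a)\,\Gamma(2-a)\Gamma(1/a)}{a(1-a)\,\Gamma(1+1/a-a)}.
\]
Since $2+2/d=1+1/a$, formula \eqref{kappa} follows. If $d\ge3$, then $\frac12<a<1$. The numbers $2$ and $1+1/a-a$ then lie strictly between $1/a$ and $3-a$, and the two pairs have the same sum. Hence $\kappa>0$ by the strict logarithmic convexity of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
\noindent{\bf Step 1.} \emph{Flatness persists for $\al<\al_*$.}
By \eqref{ode}, $\dot\delta/\delta\le-d(1-\al/\al_*)+C\delta$. If $\Theta_0$ is small, then $\delta$ stays small and decays exponentially in $\tau$. Using \eqref{ode} again, we find that $E$ and $G$ are bounded. In this case we put $\bar E\equiv1$.

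\smallskip
\noindent{\bf Step 2.} \emph{Flatness persists for $\al=\al_*$, $d\ge3$.}
Now $\delta=E^{\al/2}$ and $\Theta=E+G^{1/2}$. Put
\[
\bar E(\tau)=(N+\mu\tau)^{-2/\al},\qquad\mu=\al\kappa/8,\qquad\Theta_0=\bar E(0)/2.
\]
We claim that, if $N=N(d)$ is large, then $E<\bar E$ on $[t_0,T)$. As long as $E\le\bar E$, we have $\delta\le1/N$. Then \eqref{ode} shows that $\la$ increases, that $G\le(4d+8)\bar E^2$, and that $\log(E/\bar E)$ grows at a rate at most $C/N$ in $\tau$.

If the claim is false, there are $N_j\to\infty$ and solutions $w_j$ for which $E=\bar E$ for the first time at some $t_j$. By the above, $\tau(t_j)\ge cN_j\to\infty$. Let $r_j$ be a maximum point of $z_j(\cdot,t_j)$. The time derivative of $z_j(r_j,t)/(\la^{2+2/d}\bar E)$ at $t_j$ is nonnegative. By \eqref{T2}, this means that at $(r_j,t_j)$
\begin{equation}\label{touch}
r_j^2z+\frac{A_{n+2}z(r_j)}z-\Big(2+\frac2d\Big)\frac{A_nw(0)}\la\le\frac{2\mu}\al\,\delta\la.
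\end{equation}
The second term is nonnegative, so \eqref{Aw} gives $r_j^2z\le C\delta\la$. In the notation of Lemma \ref{rig}, this says $r_j^2/L_j^2\le C\delta\to0$. Moreover, $\la_jL_j^\al=2^{\al/2}/\delta\to\infty$.

Since $\tau(t_j)\le\la_j(t_j-t_0)$, the interval $[t_j-S/\la_j,t_j]$ lies in $[t_0,t_j]$ for large $j$. Its length in the variable $\tau$ is at most $S$, so $\bar E\le2E_j$ on it. Therefore Lemma \ref{rig} applies.

We multiply \eqref{touch} by $L_j^\al$ and let $j\to\infty$. In the second term we use Fatou's lemma, the integrand being nonnegative at a maximum point. In the third we use dominated convergence. By Lemma \ref{sign}, we arrive at $\kappa\le2^{1+\al/2}\mu/\al\le\kappa/2$. This is impossible, and the claim is proved.

\smallskip
\noindent{\bf Step 3.} \emph{Convergence to the profile.}
In both cases $\la'\ge d\la^2/2$ after $t_0$, so $T<\infty$ and $\la\to\infty$. By \eqref{ode}, $\tau\to\infty$, and thus $\delta\to0$. Consequently,
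\begin{equation}\label{rate}
\la\sim\frac1{d(T-t)},\qquad\log\la\sim d\tau.
\end{equation}
Let $E_0=z(0,t)/\la^{2+2/d}$. The integral in Corollary \ref{cor}(ii) is bounded if $\al<\al_*$, and equals $\tau+C$ if $\al=\al_*$. Hence, near $T$,
\[
c\bar E\le E_0\le E\le C\bar E,\qquad G\le C\bar E^2.
\]
Put $L(t)=(2\la/z(0,t))^{1/2}$. Then $\la L^\al\ge1/\delta\to\infty$, and Lemma \ref{rig} applies with $r_j=0$ along every sequence $t_j\nearrow T$. We conclude that
\begin{equation}\label{conv}
w(L(t)\rho,t)/\la(t)\to\W(\rho),\qquad u(L(t)\rho,t)/(d\la(t))\to\mathcal U(\rho)
\end{equation}
locally uniformly. The convergence is uniform, because these functions decrease in $\rho$ and their limits vanish at infinity.

Now consider $H=\la L^{\al_*}=(2/E_0)^{\al_*/2}$. By \eqref{T1} and \eqref{T2} at $r=0$,
\[
\frac{H'}H=\frac{\al_*}2\left(\frac{A_{n+2}z(0)}{z(0)}-\Big(2+\frac2d\Big)\frac{A_nw(0)}\la\right).
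\]
By Lemma \ref{rig} and dominated convergence, the bracket multiplied by $L^\al$ has a finite limit, which is $\kappa$ if $\al=\al_*$. If $\al<\al_*$, then $L^{-\al}\le C\la^{\al/\al_*}$ is integrable in time, so $H\to H_\infty\in(0,\infty)$. If $\al=\al_*$, then $\dot H\to\al\kappa/2$. By \eqref{rate},
\begin{equation}\label{H}
H\sim\frac{\al\kappa}{2d}\log\la\sim\frac{\al^2\kappa}{2d}|\log L|.
\end{equation}
In both cases $L^{\al_*}\sim d(T-t)H$, which gives the asymptotics of $L$ stated in (II).

\smallskip
\noindent{\bf Step 4.} \emph{The final profile.}
Fix $K>0$ and apply \eqref{twosided} with $t'=T$, $r=KL(t)$ and $\rho=L(t)$. Since $(T-t)/L^\al\to0$, relations \eqref{rate} and \eqref{conv} give
\[
K^{\al_*}\W(K+1)+o(1)\le\frac{r^{\al_*}w(r,T)}{H(t)}\le\frac{K^{\al_*}\W(K)}{1-\W(K)}+o(1)\qquad\text{as }t\nearrow T.
\]
Both bounds tend to $1$ as $K\to\infty$. The function $L$ is continuous and tends to zero, so every small $r$ is of the form $KL(t)$ with $t$ close to $T$. In view of \eqref{H}, we get
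\[
w(r,T)\sim H_\infty r^{-\al_*}\ \text{ if }\al<\al_*,\qquad w(r,T)\sim\frac{\al^2\kappa}{2d}\,r^{-\al}|\log r|\ \text{ if }\al=\al_*.
\]
In particular, $m_0=0$ in \eqref{mass}. The value of the monotone function $U$ at $r$ lies between its means over the shells $r<|x|<(1+\eta)r$ and $(1-\eta)r<|x|<r$. Letting $r\to0$ and then $\eta\to0$, we obtain $U(r)\sim(d-\al_*)w(r,T)$. Since $d-\al_*=d\al_*/2$, this is (II).
\end{proof}

\section{The dichotomy}\label{s7}

We now show that a solution whose final profile is not $O(|x|^{-\al})$ must become flat. The first ingredient is a moment estimate. The stable kernel was used as a weight in \cite{BZ}. We give it a different width, which makes the estimate exact for spatially constant solutions.

\begin{lemma}\label{mom}
Let $T<\infty$ and
\[
b(t)=\frac1{d(T-t)},\qquad s(t)=\frac{d(T-t)}{d-\al},\qquad I(t)=\int_{\R^n}P_{s(t)}w\dd x.
\]
Then $I\le b$, and $(T-t)^2(I-b)$ is nondecreasing.
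\end{lemma}

\begin{proof}
By self-similarity, $\al sA_nP_s=\nabla\cdot(xP_s)$. Hence $g=P_{s(t)}$ satisfies $g_t-A_ng=b\,\nabla\cdot(xg)$. Put
\[
\omega=d\,g-\tfrac12\nabla\cdot(xg)=\tfrac12\big((d-2)g-x\cdot\nabla g\big).
\]
Then $\omega\ge0$ and $\int\omega\dd x=d$. Equation \eqref{eqw} and an integration by parts give
\[
I'=2dbI+\int(w^2-2bw)\,\omega\dd x,\qquad\text{that is,}\qquad(I-b)'=2db(I-b)+\int(w-b)^2\omega\dd x.
\]
This proves the monotonicity. The same computation is valid with any $T'<T$ in place of $T$. In that case $(T'-t)^2(I-b)\to0$ as $t\nearrow T'$, because $w$ is bounded up to $T'$. So $I\le b$ for every $T'<T$, and we let $T'\nearrow T$.
\end{proof}

The second ingredient is a radial variant of the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

\begin{lemma}\label{nl}
Let $N\ge3$, let $g$ be a smooth radial function on $\R^N$ with bounded derivatives, and let $f=Dg$ attain its maximum at $x$. Then, for each $\rho>0$,
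\[
A_Nf(x)\ge c\rho^{-\al}\Big(f(x)-C\rho^{-2}\operatorname*{osc}_{B(x,\rho)}g\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth cutoff supported in $B(x,\rho)$, equal to $1$ on $B(x,\rho/2)$, with $0\le\psi\le1$ and $|\nabla\psi|\le C/\rho$. By \eqref{frac}, $A_Nf(x)\ge c\rho^{-N-\al}\int(f(x)-f)\psi\dd x'$. Moreover,
\[
\Big|\int f\psi\dd x'\Big|=\Big|\int\big(g(x')-g(x)\big)\,\nabla\cdot\Big(\frac{x'\psi}{|x'|^2}\Big)\dd x'\Big|\le C\rho^{N-2}\operatorname*{osc}_{B(x,\rho)}g.\qedhere
\]
\end{proof}

\begin{proposition}\label{fl}
If $T<\infty$ and $\limsup_{r\to0}r^\al w(r,T)=\infty$, then $\liminf_{t\nearrow T}\Theta(t)=0$.
\end{proposition}

\begin{proof}
Choose $r_j\to0$ with $N_j=r_j^\al w(r_j,T)\to\infty$, and define $t_j$ by $T-t_j=r_j^\al N_j^{-1/2}$. By \eqref{twosided},
\[
(T-t_j)\,w(r_j,t_j)\ge\big(d+N_j^{-1/2}\big)^{-1},\qquad\text{while}\qquad r_j(T-t_j)^{-1/\al}\to\infty.
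\]
Using \eqref{scal}, we map $[t_j,T)$ onto $[0,1)$. We obtain solutions $w_j$ which blow up at time $1$ and satisfy $\liminf_jw_j(r,0)\ge1/d$ for every $r$. Let $b(t)=1/(d(1-t))$, and let $I_j$, $\la_j$, $Z_j$, $Y_j$ refer to $w_j$.

\smallskip
\noindent{\bf Step 1.} \emph{The functions $w_j$ become constant in space.}
Lemma \ref{mom} gives $I_j(0)\le1/d$. Since $w_j$ is nonincreasing and $P_s>0$, Fatou's lemma shows that $w_j(r,0)\to1/d$ for every $r>0$, and that $I_j(0)\to1/d$. By the monotonicity in Lemma \ref{mom}, $I_j\to b$ uniformly on $[0,\frac12]$.

Given $\eta\in(0,\eta_0]$, choose $R$ with $2R^d/d\le c_1\eta$. By \eqref{split}, Lemma \ref{evap} applies with $b_0=w_j(R,0)$ for large $j$. Since $\eta$ is arbitrary, $\la_j\le b+o(1)$ uniformly on $[\frac14,\frac12]$. On the other hand, for each $K$,
\[
I_j(t)\le\la_j(t)-\big(\la_j(t)-w_j(K,t)\big)\int_{\{|x|>K\}}P_{s(t)}\dd x.
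\]
Therefore $\la_j\to b$ and $\la_j-w_j(K,\cdot)\to0$, uniformly on $[\frac14,\frac12]$.

\smallskip
\noindent{\bf Step 2.} \emph{The derivatives become small.}
Fix $\zeta>0$, and consider times $t\in[\frac14,\frac12]$ at which $Z_j\ge\zeta$. Since $r^2z\le dw$, the maximum of $z_j$ is then attained in a ball $\{|x|\le K\}$, where $K$ depends on $\zeta$ but not on $j$. Let $\eta_j\to0$ be the supremum of $\la_j-w_j(K+1,\cdot)$ over $[\frac14,\frac12]$. We apply Lemma \ref{nl} with $g=w_j$ and $\rho^2=2C\eta_j/Z_j$, which is at most $1$ for large $j$. Equation \eqref{T2} yields
\[
Z_j'\le CZ_j-c\,\eta_j^{-\al/2}Z_j^{1+\al/2}.
\]
For large $j$ this implies $(Z_j^{-\al/2})'\ge c\,\eta_j^{-\al/2}$ whenever $Z_j\ge\zeta$. Thus $Z_j\le\zeta$ on $[\frac38,\frac12]$ for large $j$, whatever the value of $Z_j(\frac14)$. In other words, $\zeta_j=\max_{[3/8,1/2]}Z_j\to0$.

Next, we apply Lemma \ref{nl} with $g=\pm z_j$, whose oscillation is at most $\zeta_j$. Equation \eqref{T3} gives
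\[
Y_j'\le C(Y_j+1)-c\,\zeta_j^{-\al/2}Y_j^{1+\al/2}\qquad\text{on }[\tfrac38,\tfrac12].
\]
As before, $Y_j(\frac12)\to0$. Since $\la_j(\frac12)\to2/d$ and $\Theta$ is scale invariant, we conclude that $\Theta((t_j+T)/2)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $r^\al w(r,T)$ is bounded near zero, then Lemma \ref{dens} gives (I). Otherwise, Propositions \ref{fl} and \ref{flat} give (II). In both cases $u(t)\to U$ in $L^1$. The two alternatives clearly exclude each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Propositions \ref{flat} and \ref{fl}, a solution blows up as in (II) if and only if $\Theta(t)<\Theta_0$ for some $t<T$. This condition is open by Proposition \ref{loc}, which proves the stability. For $u_0=k\varphi$ we have $\Theta(0)=O(k^{-2/\al})$. Thus the set $\mathcal K_2$ of those $k>0$ which lead to (II) is open and contains all large $k$.

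Let $\mathcal K_0$ be the set of $k>0$ for which the solution is global. By Corollary \ref{low},
\[
k\in\mathcal K_0\qquad\text{if and only if}\qquad T>C\big(k\|\varphi\|_1\big)^{\al/(d-\al)}.
\]
By Proposition \ref{loc}, this condition is also open. It holds for small $k$, because $\la'\le d\la^2$ gives $T\ge1/(k\varphi(0))$. The disjoint, nonempty, open sets $\mathcal K_0$ and $\mathcal K_2$ cannot cover $(0,\infty)$. For any remaining $k$ the solution blows up, and (I) holds by Theorem \ref{th2}.
\end{proof}

\end{document}
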